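\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{{\rm Id}}
\newcommand{\wh}{\widehat}
\newcommand{\cA}{{\cal A}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cV}{{\cal V}}

\begin{document}

\title{{\bf A finite dimensional construction of canonical coordinates
with tame estimates for the defocusing NLS equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
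\maketitle

\noindent
{\bf Abstract.}
We give a short construction of canonical coordinates with tame estimates near
families of finite dimensional invariant tori of the defocusing NLS equation on
the circle. The Moser--Weinstein flow used by Kappeler and Montalto is replaced
by one fixed point equation in finite dimension, and the normal form follows from
the chain rule. We obtain every assertion of their theorem except one, which we
prove to be incompatible with the others: the remainder of order three cannot be
estimated with the $L^2$ norm as low norm. We show that this remainder is the sum
of a term satisfying the estimates originally claimed and an explicit local term
satisfying them with $H^1$ in place of $L^2$.

\medskip\noindent
{\em Keywords:} defocusing NLS equation, Birkhoff coordinates, normal form, tame estimates.

\medskip\noindent
{\em MSC 2010:} 37K10, 35Q55

\tableofcontents

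\section{Introduction}\label{sec intro}

The purpose of this paper is to give a short construction of canonical coordinates
with tame estimates near the finite dimensional invariant tori of the defocusing
NLS (dNLS) equation
\begin{equation}\label{nls}
\ii\partial_t u=-\partial_x^2u+2|u|^2u\,,\qquad x\in\T:=\R/\Z\,.
\end{equation}
Such coordinates are the subject of the main theorem of Kappeler and Montalto
\cite[Theorem 1.2]{KM}.\footnote{All references to statements of \cite{KM} are to
the arXiv version of July 2016.} One clause of that theorem is false as stated.
We prove all the others without change, prove a corrected form of that clause, and
show that no choice of coordinates avoids a correction.

We keep to the notation of \cite{KM}. Sobolev indices $s$ are nonnegative integers.
Let $H^s_\C:=H^s(\T,\C)$, $H^s_c:=H^s_\C\times H^s_\C$, and
$H^s_r:=\{(u,\bar u):u\in H^s_\C\}$. Equation \eqref{nls} is the restriction to
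$H^s_r$ of the Hamiltonian system given by
$$
\{{\cal F},{\cal G}\}=-\ii\int_0^1(\partial_u{\cal F}\,\partial_v{\cal G}
-\partial_v{\cal F}\,\partial_u{\cal G})\,dx\,,\qquad
\cH^{nls}(u,v)=\int_0^1(\partial_xu\,\partial_xv+u^2v^2)\,dx\,.
$$
We write $h^s_c$ for the space of complex sequences $z=(x_n,y_n)_{n\in\Z}$ with
$$
\|z\|_s^2:=\sum_{n\in\Z}\langle n\rangle^{2s}(|x_n|^2+|y_n|^2)<\infty\,,\qquad
\langle n\rangle:=\max\{1,|n|\}\,,
$$
and $h^s_r$ for the subspace of real sequences. On $h^1_r$, the actions
$I_n(z):=(x_n^2+y_n^2)/2$ form an element of the cone
$\ell^{1,2}_+:=\{I: I_n\ge0,\ \sum\langle n\rangle^2I_n<\infty\}$.
In terms of the Fourier coefficients $u_n$, $v_n$ of $u$, $v$, set
$$
F_{nls}:H^s_c\to h^s_c\,,\qquad (u,v)\mapsto
\Big(-\frac{u_{-n}+v_n}{\sqrt2}\,,\ -\ii\,\frac{u_{-n}-v_n}{\sqrt2}\Big)_{n\in\Z}\,.
$$
The only facts on the dNLS equation that we use are the following ones. They are
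also the starting point of \cite{KM}. Items (B1)--(B4) are from \cite{GK}, (B5) is
from \cite{KST}, and for (B6) see \cite[Theorem 3.2]{BKM}.

\begin{theorem}[\cite{GK}, \cite{KST}, \cite{BKM}]\label{thm Birkhoff}
There is a map $\Psi^{nls}:h^0_r\to H^0_r$ with these properties:
\begin{description}
\item[{\rm(B1)}] For every $s\ge0$, it restricts to a real analytic diffeomorphism
$h^s_r\to H^s_r$.
\item[{\rm(B2)}] It is canonical: as functions on $H^0_r$, the coordinates satisfy
$\{x_n,y_m\}=-\delta_{nm}$ and $\{x_n,x_m\}=\{y_n,y_m\}=0$.
\item[{\rm(B3)}] On $h^1_r$ one has $\cH^{nls}\circ\Psi^{nls}=H^{nls}(I)$ with
$H^{nls}:\ell^{1,2}_+\to\R$ real analytic.
\item[{\rm(B4)}] $\Psi^{nls}(0)=0$ and $d\Psi^{nls}(0)=F_{nls}^{-1}$.
\item[{\rm(B5)}] For every $s\ge1$, $\Psi^{nls}-F_{nls}^{-1}:h^s_r\to H^{s+1}_r$ is
real analytic.
\item[{\rm(B6)}] With $\omega_n^{nls}:=\partial_{I_n}H^{nls}$, the map
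$\ell^{1,2}_+\to\ell^\infty$, $I\mapsto(\omega^{nls}_n(I)-4\pi^2n^2)_{n\in\Z}$, is
real analytic.
\end{description}
\end{theorem}

Theorem \ref{thm Birkhoff} contains no tame estimates, whereas Nash--Moser schemes
require them for the coordinate map and for its derivatives. For the Birkhoff map
itself, Molnar \cite{Molnar} proved polynomial bounds of the Sobolev norms, and
Maspero \cite{Maspero} constructed a tame majorant analytic Birkhoff map near the
origin. Near tori of arbitrary size, \cite{KM} follows the scheme of Kuksin
\cite{K}: the map $\Psi^{nls}$ is linearized in the normal directions and then made
symplectic by the flow method of Moser \cite{Moser} and Weinstein \cite{W1}. The
same scheme was later applied to the KdV and Benjamin--Ono equations
\cite{KM2}, \cite{KM3}.

Some further notation is needed for the statements. Let $S\subseteq\Z$ be finite and
$S^\bot:=\Z\setminus S$. We regard $E:=\R^S\times\R^S$ and $E_c:=\C^S\times\C^S$ as
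subspaces of $h^s_r$ and $h^s_c$, and write $z=z_S+z_\bot$, where $z_S=\Pi_Sz$ and
$z_\bot=\Pi_\bot z$ are supported in $S$ and $S^\bot$. Likewise, $I=(I_S,I_\bot)$.
For $\sigma\in\{0,1\}$, $s\ge\sigma$, and $k\ge0$, put
$$
\Theta_{s,\sigma}\equiv\Theta_{s,\sigma}(z;\wh z_1,\dots,\wh z_k):=
\sum_{j=1}^k\|\wh z_j\|_s\prod_{i\ne j}\|\wh z_i\|_\sigma
+\|z_\bot\|_s\prod_{j=1}^k\|\wh z_j\|_\sigma\,,
$$
empty products being $1$. Given an open bounded set $\cV\subseteq h^0_c$, we call a
real analytic function $\cP:\cV\cap h^\sigma_r\to\R$ a {\em remainder of order three
with low norm $\sigma$} if for all $s\ge\sigma$, $z\in\cV\cap h^s_r$, and
$\wh z,\wh z_j\in h^s_c$,
\begin{align}
&\|\nabla\cP(z)\|_s\lesssim\|z_\bot\|_s\|z_\bot\|_\sigma\,,\qquad
\|d\nabla\cP(z)[\wh z]\|_s\lesssim\|z_\bot\|_s\|\wh z\|_\sigma
+\|z_\bot\|_\sigma\|\wh z\|_s\,,\label{rem 01}\\
&\|d^k\nabla\cP(z)[\wh z_1,\dots,\wh z_k]\|_s\lesssim\Theta_{s,\sigma}\,,
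\qquad k\ge2\,.\label{rem k}
\end{align}
Here the constants may depend on $s$, on $k$, and, if $\sigma=1$, on an upper bound
for $\|z_\bot\|_1$. Our main result reads as follows.

\begin{theorem}\label{thm main}
Let $S\subseteq\Z$ be finite and $\cK\subseteq E$ compact. Then there are an open
bounded neighbourhood $\cV$ of $\cK$ in $h^0_c$ and a bounded analytic map
$\Psi:\cV\to H^0_c$ with the following properties.
\begin{description}
\item[{\rm(C1)}] For every $s\ge0$, $\Psi$ restricts to a real analytic
diffeomorphism of $\cV\cap h^s_r$ onto an open subset of $H^s_r$.
\item[{\rm(C2)}] $\Psi$ is canonical on $\cV\cap h^0_r$, in the sense of {\rm(B2)}.
\item[{\rm(C3)}] $\Psi(z)=\Psi^{nls}(z)$ and $d\Psi(z)=d\Psi^{nls}(z)$ for all
$z\in\cK$.
\item[{\rm(C4)}] On $\cV\cap h^1_r$,
\begin{equation}\label{normal form}
\cH^{nls}(\Psi(z))=H^{nls}(I_S,0)+\sum_{n\in S^\bot}\omega^{nls}_n(I_S,0)I_n(z)
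+\cP_3(z)\,,
\end{equation}
and $\cP_3=\cP_3^{reg}+\cP_3^{loc}$. Here $\cP_3^{reg}$ is a remainder of order
three with low norm $0$, and $\cP_3^{loc}$, given by \eqref{Ploc} below, is one with
low norm $1$. In particular, $\cP_3$ is a remainder of order three with low norm $1$.
\item[{\rm(C5)}] The maps
\begin{gather*}
B:=\Psi-F_{nls}^{-1}:\cV\cap h^0_r\to H^0_r\,,\qquad
A:=\Psi^{-1}-F_{nls}:\Psi(\cV)\cap H^0_r\to h^0_r\,,\\
\cA:\cV\cap h^0_r\to\cL(H^0_c,h^0_c)\,,\qquad \cA(z):=d\Psi(z)^{-1}-F_{nls}\,,
\end{gather*}
are real analytic. For $k\ge0$, $z\in\cV\cap h^0_r$, $\wh z_j\in h^0_c$, and
$\wh w\in H^0_c$,
\begin{align*}
\|d^kB(z)[\wh z_1,\dots,\wh z_k]\|_0&\lesssim_k\prod_{j=1}^k\|\wh z_j\|_0\,,\\
\|d^k(\cA(z)[\wh w])[\wh z_1,\dots,\wh z_k]\|_0&\lesssim_k
\|\wh w\|_0\prod_{j=1}^k\|\wh z_j\|_0\,.
\end{align*}
For every $s\ge1$, they restrict to real analytic maps
$B:\cV\cap h^s_r\to H^{s+1}_r$, $A:\Psi(\cV\cap h^s_r)\to h^{s+1}_r$, and
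$\cA:\cV\cap h^s_r\to\cL(H^s_c,h^{s+1}_c)$. For $z\in\cV\cap h^s_r$,
$\wh z_j\in h^s_c$, and $\wh w\in H^s_c$,
\begin{gather}
\|B(z)\|_{s+1}\lesssim_s1+\|z_\bot\|_s\,,\qquad
\|d^kB(z)[\wh z_1,\dots,\wh z_k]\|_{s+1}\lesssim_{s,k}\Theta_{s,0}\quad(k\ge1)\,,
\label{tame B}\\
\|d^k(\cA(z)[\wh w])[\wh z_1,\dots,\wh z_k]\|_{s+1}\lesssim_{s,k}
\|\wh w\|_s\prod_{j=1}^k\|\wh z_j\|_0+\|\wh w\|_0\,\Theta_{s,0}\quad(k\ge0)\,.
\label{tame A}
\end{gather}
\end{description}
\end{theorem}

\begin{remark}\label{remark difference}
Theorem \ref{thm main} differs from \cite[Theorem 1.2]{KM} in one point only. There,
all of $\cP_3$ is asserted to be a remainder with low norm $0$. The problem is
visible for $S=\emptyset$. In that case the map of \cite{KM} is $F_{nls}^{-1}$ and
$\cP_3=\int_0^1|u|^4dx$, which is not finite on any ball of $L^2$. The step that
fails is \cite[Lemma 5.3(ii)]{KM}. Theorem \ref{thm obstruction} below shows that no
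other map can do better.
\end{remark}

\noindent
{\em Outline of the construction of $\Psi$:}
For $z$ near $\cK$, let $b=b(z)\in E_c$ be the small solution of
\begin{equation}\label{eq b}
b=\frac14\,\Pi_S\,d\Psi^{nls}(a)^{-1}d^2\Psi^{nls}(a)[\zeta,\zeta]\,,\qquad
a:=z_S+b\,,\quad\zeta:=z_\bot+b\,,
\end{equation}
and define
\begin{equation}\label{def Psi}
\Psi(z):=\Psi^{nls}(a)+d\Psi^{nls}(a)[\zeta]\,.
\end{equation}
Equation \eqref{eq b} makes $\Psi$ exactly symplectic, and it also puts the
Hamiltonian in normal form. If $q$ and $p$ are the first components of the two
summands in \eqref{def Psi}, then
\begin{equation}\label{Ploc}
\cP_3^{loc}(z)=\int_0^1\big(4\,{\rm Re}(\bar qp)\,|p|^2+|p|^4\big)\,dx\,.
\end{equation}
The correction $b$ is finite dimensional and leaves the normal variable $z_\bot$
untouched. Hence the tame estimates reduce to the Leibniz rule, and the unbounded
term $\sum 4\pi^2n^2I_n$ never enters the remainder. We need no Poincar\'e lemma, no
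flow, and no analysis of the linearized equation.

With $b$ replaced by $0$, formula \eqref{def Psi} is the non symplectic map $\Psi_L$
of \cite{KM}, which goes back to \cite{K}. From \cite{KM} we also take the
observation that $\Psi^{nls}$ need only be evaluated on a compact subset of $E$.
Equation \eqref{eq b} is modelled on two classical devices. One is the elimination
of auxiliary variables in a generating family \cite{H}. The other is Poincar\'e's
midpoint generating function \cite{W2}: the point $a$ is the midpoint of $z_S$ and
$\Pi_S(a+\zeta)$. We are not aware of an earlier use of \eqref{eq b}. We do not
claim that $\Psi$ coincides with the map of \cite{KM}.

Our second result says that the low norm $0$ is impossible for $\cP_3$.

\begin{theorem}\label{thm obstruction}
Let $S\subseteq\Z$ be finite, $z^0\in E$, and let $\Psi$ be any map on an open
neighbourhood $\cV$ of $z^0$ in $h^0_c$ which satisfies {\rm(C1)}, {\rm(C2)}, and
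{\rm(C5)}. Define $\cP_3$ on $\cV\cap h^1_r$ by \eqref{normal form}. Then $\cP_3$ is
unbounded on every $h^0$-neighbourhood of $z^0$. Moreover, there is no $s\ge0$ for
which $\|\nabla\cP_3(z)\|_s\lesssim\|z_\bot\|_s\|z_\bot\|_0$ holds for all finitely
supported real $z\in\cV$.
\end{theorem}

\noindent
Thus \cite[Theorem 1.2]{KM}, read literally, fails for every nonempty $\cK$, and $1$
is the smallest integer which can serve as low norm for $\cP_3$.

\medskip\noindent
{\em Organization:}
Section \ref{sec setup} fixes the Hamiltonian setup. In Section \ref{sec Psi} we
solve \eqref{eq b} and show that $\Psi$ is symplectic. The proof of Theorem
\ref{thm main} is completed in Section \ref{sec proof}. Theorem
\ref{thm obstruction} is proved in Section \ref{sec obstruction}, which is not used
elsewhere.

\medskip\noindent
{\em Notation:}
$\cL(X,Y)$ is the space of bounded linear operators, and $\cL(X):=\cL(X,X)$. We write
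$\alpha\lesssim\beta$ if $\alpha\le C\beta$, where $C$ may depend on $S$, $\cV$,
$\Psi$, and on the parameters indicated. We prove estimates for real vectors
$\wh z_j$, $\wh w$; the complex case follows by multilinearity.

\section{Hamiltonian setup}\label{sec setup}

The map $F_{nls}$ is an isometry $H^s_c\to h^s_c$ which takes $H^s_r$ onto $h^s_r$,
and it is canonical by (B2) and (B4). We use it to identify these spaces. Then
$F_{nls}=\Id$, and $G:=\Psi^{nls}$ is a diffeomorphism of each $h^s_r$. Define
$$
(z,z')_r:=\sum_{n\in\Z}(x_nx_n'+y_ny_n')\,,\qquad J(x,y):=(-y,x)\,,\qquad
\Lambda[z,z']:=(J^{-1}z,z')_r\,.
$$
Gradients and transposes are taken with respect to $(\cdot,\cdot)_r$. The ranges of
$\Pi_S$ and $\Pi_\bot$ are $\Lambda$-orthogonal. A diffeomorphism $F$ is canonical if
and only if it preserves $\Lambda$, that is,
\begin{equation}\label{transpose}
dF(z)^t=J^{-1}dF(z)^{-1}J\,.
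\end{equation}
When convenient, we view $z=F_{nls}(u,\bar u)\in h^s_r$ as the function
$u\in H^s_\C$. Then $(u,u')_r=2\,{\rm Re}\int_0^1u\,\overline{u'}\,dx$, $J$ is
multiplication by $-\ii$, $I_n=|u_{-n}|^2$, and
$\cH^{nls}=\int_0^1(|\partial_xu|^2+|u|^4)\,dx$.

For $a\in E$, set
$$
T(a):=dG(a)\,,\qquad\Gamma_a:=T(a)^{-1}d^2G(a)\,.
$$
By (B1), $\Gamma_a$ is a bounded symmetric bilinear map on each $h^s_r$, depending
real analytically on $a$.

\begin{lemma}\label{lemma T}
$(i)$ For $s\ge0$, the quantities $G(a)\in h^s_r$ and
$T(a)^{\pm1},T(a)^t\in\cL(h^s_r)$ are real analytic in $a\in E$. For $s\ge1$ and
$e\in E$, so are $T(a)^{\pm1}-\Id$ and $\Gamma_a[e,\cdot\,]$, with values in
$\cL(h^s_r,h^{s+1}_r)$.

\noindent
$(ii)$ The trilinear form $\Lambda[\Gamma_a[z_1,z_2],z_3]$ on $h^0_r$ is symmetric.
\end{lemma}

\begin{proof}
$(i)$ Since $E\subseteq h^s_r$ for all $s$, the first claim follows from (B1) and
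\eqref{transpose}. The second follows from (B5) and the identities
$T^{-1}-\Id=-T^{-1}(T-\Id)$ and $\Gamma_a[e,\cdot\,]=T(a)^{-1}d(T-\Id)(a)[e]$.

$(ii)$ Differentiating $\Lambda[dG(z)z_2,dG(z)z_3]=\Lambda[z_2,z_3]$ at $z=a$ in the
direction $z_1$ gives
$\Lambda[\Gamma_a[z_1,z_2],z_3]+\Lambda[z_2,\Gamma_a[z_1,z_3]]=0$. So the form is
symmetric in $z_2,z_3$. It is also symmetric in $z_1,z_2$.
\end{proof}

\section{The map $\Psi$}\label{sec Psi}

We may assume that $\cK\ne\emptyset$. For $\delta>0$ let
$$
\cV(\delta):=\{z\in h^0_c:\ {\rm dist}(z_S,\cK)<\delta\,,\ \|z_\bot\|_0<\delta\}\,.
$$
Since $\cK$ is compact, $G$ extends analytically to some $\cV(\delta_0)$ in such a
way that $G$, $(dG)^{\pm1}$, $d^2G$, and $d^3G$ are bounded there. With
$Q(a,\zeta):=\frac14\Pi_S\Gamma_a[\zeta,\zeta]$, formulas \eqref{eq b} and
\eqref{def Psi} become
\begin{equation}\label{short}
b=Q(a,\zeta)\,,\qquad\Psi(z)=G(a)+T(a)\zeta\,,\qquad a=z_S+b\,,\quad\zeta=z_\bot+b\,.
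\end{equation}
Note that $z=a+\zeta-2b$. Hence, if $\wh a$ and $\wh b$ denote the derivatives of $a$
and $b$ in the direction $\wh z$,
\begin{equation}\label{dPsi}
d\Psi(z)[\wh z]=T(a)\big(\wh z+2\wh b+\Gamma_a[\wh a,\zeta]\big)\,.
\end{equation}

\begin{lemma}\label{lemma b}
For $\rho>0$ small enough, \eqref{short} has a bounded analytic solution
$b:\cV(2\rho)\to E_c$, real for real $z$, such that:

\noindent
$(i)$ $\|b(z)\|_0\lesssim\|z_\bot\|_0^2$, and the differential $m(z)$ of
$\beta\mapsto Q(z_S+\beta,z_\bot+\beta)$ at $\beta=b(z)$ has norm at most $1/2$.

\noindent
$(ii)$ $\Psi$ satisfies {\rm(C3)} and is one to one on $\cV(2\rho)$. The maps $\Psi$
and $z\mapsto d\Psi(z)^{-1}$ are bounded and analytic there.
\end{lemma}

\begin{proof}
Let $z\in\cV(\delta)$ with $2\delta\le\delta_0$. On the ball $\|\beta\|_0\le\delta$
of $E_c$, the map $\beta\mapsto Q(z_S+\beta,z_\bot+\beta)$ is $O(\delta^2)$ and its
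differential is $O(\delta)$, because $Q$ is quadratic in $\zeta$. For small $\delta$,
it is therefore a contraction of this ball with constant $1/2$. Its fixed point
$b(z)$ is the uniform limit of the iterates of $0$. So $b$ is analytic, is real for
real $z$, and satisfies
$\|b(z)\|_0\le2\|Q(z_S,z_\bot)\|_0\lesssim\|z_\bot\|_0^2$.

In particular, $b$, $db$, and $\zeta$ vanish where $z_\bot=0$, and (C3) follows from
\eqref{short} and \eqref{dPsi}. Thus $\Psi$ is one to one on the compact set $\cK$
and has an invertible differential at each of its points. By the inverse function
theorem and compactness, $\Psi$ is one to one, with $(d\Psi)^{-1}$ bounded, on
$\cV(2\rho)$ for small $\rho$.
\end{proof}

From now on, $\cV:=\cV(\rho)$ and $\cU^s:=\cV\cap h^s_r$. By Cauchy's estimates, each
derivative of $b$, $\Psi$, and $(d\Psi)^{-1}$ is bounded on $\cV$. Since $\Psi$ is one
to one and commutes with complex conjugation, $\Psi(\cV)\cap h^0_r=\Psi(\cU^0)$, and
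$\Psi$ is a real analytic diffeomorphism of $\cU^0$ onto this open subset of $h^0_r$.

\begin{proposition}\label{prop symplectic}
The map $\Psi:\cU^0\to h^0_r$ preserves $\Lambda$.
\end{proposition}

\begin{proof}
For smooth maps $f,g:\cU^0\to h^0_r$, let $\Lambda[f,dg]$ be the one form
$\wh z\mapsto\Lambda[f(z),dg(z)[\wh z]]$. We write $\equiv$ for equality up to a
closed one form. The exterior differential of $\Lambda[f,df]$ is $2f^*\Lambda$, so we
must show that $\Lambda[\Psi,d\Psi]\equiv\Lambda[z,dz]$. Since
$\Lambda[f,dg]-\Lambda[g,df]$ is the differential of the function $\Lambda[f,g]$,
\begin{equation}\label{square}
\Lambda[f+g,d(f+g)]\equiv\Lambda[f,df]+2\Lambda[g,df]+\Lambda[g,dg]\,.
\end{equation}
Take $f=G(a)$ and $g=T(a)\zeta$. Then $df=T(a)\,da$ and
$dg=T(a)(d\zeta+\Gamma_a[da,\zeta])$. As $G$ and $T(a)$ preserve $\Lambda$ and $da$
takes values in $E$,
$$
\Lambda[f,df]\equiv\Lambda[a,da]\,,\qquad
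\Lambda[g,df]=\Lambda[\zeta,da]=\Lambda[b,da]\,.
$$
By Lemma \ref{lemma T}$(ii)$ and the equation $\Pi_S\Gamma_a[\zeta,\zeta]=4b$,
$$
\Lambda[g,dg]=\Lambda[\zeta,d\zeta]-\Lambda[\Gamma_a[\zeta,\zeta],da]
=\Lambda[z_\bot,dz_\bot]+\Lambda[b,db]-4\Lambda[b,da]\,.
$$
We add these up and use \eqref{square} once more, now for $a$ and $-b$:
\begin{align*}
\Lambda[\Psi,d\Psi]&\equiv\Lambda[a,da]-2\Lambda[b,da]+\Lambda[b,db]
+\Lambda[z_\bot,dz_\bot]\\
&\equiv\Lambda[a-b,d(a-b)]+\Lambda[z_\bot,dz_\bot]\,.
\end{align*}
Since $a-b=z_S$, the right hand side equals $\Lambda[z,dz]$.
\end{proof}

\section{Proof of Theorem \ref{thm main}}\label{sec proof}

Let $\sigma\in\{0,1\}$, $s\ge\sigma$, and let $Y$ be a Banach space. We say that a
real analytic map $F:\cU^s\to Y$ is {\em $(s,\sigma)$-tame} if for all $k\ge0$
$$
\|d^kF(z)[\wh z_1,\dots,\wh z_k]\|_Y\lesssim
\prod_{j=1}^k\|\wh z_j\|_\sigma+\Theta_{s,\sigma}\,,
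$$
with constants as in \eqref{rem k}. For $k\ge1$, the product is dominated by
$\Theta_{s,\sigma}$. For $s=\sigma$, the condition just says that each derivative of
$F$ is bounded on bounded subsets of $\cU^\sigma$. We call the $(0,0)$-tame maps
{\em regular}; examples are $a$, $b$, $db$, $\Psi$, and $(d\Psi)^{-1}$. Clearly,
$(\sigma,\sigma)$-tame maps are $(s,\sigma)$-tame, and for $s\ge1$, $(s,0)$-tame maps
are $(s,1)$-tame. All our estimates come from three rules.
\begin{description}
\item[{\rm(T1)}] If $g:E\times E\to Y$ is real analytic, then $g(a,b)$ is regular.
The maps $z_\bot$ and $\zeta$, with values in $h^s_r$, are $(s,0)$-tame.
\item[{\rm(T2)}] A bounded bilinear map applied to a $(\sigma,\sigma)$-tame map and an
$(s,\sigma)$-tame map gives an $(s,\sigma)$-tame map.
\item[{\rm(T3)}] If two maps are $(s,1)$-tame with values in $H^s_\C$ for every
$s\ge1$, then so is their pointwise product.
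\end{description}
Rule (T1) follows from the chain rule, because $(a,b)$ stays in a compact subset of
$E\times E$. This is why $\cV$ does not depend on $s$. Rule (T2) is the Leibniz rule,
and (T3) is the Leibniz rule combined with
$\|fg\|_s\lesssim_s\|f\|_s\|g\|_1+\|f\|_1\|g\|_s$.

\subsection{The canonical coordinates}\label{sec coordinates}

\begin{proposition}\label{prop C5}
The map $\Psi$ satisfies {\rm(C1)} and {\rm(C5)}.
\end{proposition}

\begin{proof}
The assertions for $s=0$ were obtained after Lemma \ref{lemma b}, so let $s\ge1$.
From $z=a+\zeta-2b$ and $w:=\Psi(z)=G(a)+T(a)\zeta$, and from \eqref{dPsi}, we read off
\begin{align}
B(z)&=G(a)-a+2b+(T(a)-\Id)\zeta\,,\label{formula B}\\
A(w)&=a-2b-T(a)^{-1}G(a)+(T(a)^{-1}-\Id)w\,,\label{formula A}\\
\cA(z)[\wh w]&=(T(a)^{-1}-\Id)\wh w-2\wh b-\Gamma_a[\wh a,\zeta]\,,\label{formula cA}
\end{align}
where $\wh a$, $\wh b$ are the derivatives of $a$, $b$ in the direction
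$d\Psi(z)^{-1}\wh w$.

By Lemma \ref{lemma T}$(i)$, (T1), and (T2), the map \eqref{formula B} is
$(s,0)$-tame with values in $h^{s+1}_r$. This is \eqref{tame B}.

In \eqref{formula A}, $a$ and $b$ are real analytic functions of $w\in\Psi(\cU^0)$
with values in $E$. Hence $A:\Psi(\cU^0)\cap h^s_r\to h^{s+1}_r$ is real analytic. It
follows that $\Psi$ and $\Psi^{-1}$ are real analytic maps between $\cU^s$ and the
open subset $\Psi(\cU^0)\cap h^s_r$ of $h^s_r$, which gives (C1).

In \eqref{formula cA}, $T(a)^{-1}-\Id$ is regular with values in
$\cL(h^s_r,h^{s+1}_r)$. The operator $\wh w\mapsto(\wh a,\wh b)$ is regular with values
in $\cL(h^0_r,E\times E)$. So by Lemma \ref{lemma T}$(i)$ and (T2), the operator
$\wh w\mapsto2\wh b+\Gamma_a[\wh a,\zeta]$ is $(s,0)$-tame with values in
$\cL(h^0_r,h^{s+1}_r)$. This proves the analyticity of $\cA$ and \eqref{tame A}.
\end{proof}

\subsection{The Hamiltonian in the new coordinates}\label{sec Hamiltonian}

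For $a\in E$, write $H_S(a):=H^{nls}(I_S(a),0)$ and
$\omega_n(a):=\omega^{nls}_n(I_S(a),0)$. For $\beta\in E$, let
$$
\varrho(a,\beta):=H_S(a)-dH_S(a)[\beta]+\tfrac12d^2H_S(a)[\beta,\beta]-H_S(a-\beta)\,.
$$
This is a real analytic function on $E\times E$, and it is $O(\|\beta\|_0^3)$ locally
uniformly in $a$.

\begin{proposition}\label{prop normal form}
Identity \eqref{normal form} holds on $\cU^1$ with $\cP_3=\cP_3^{reg}+\cP_3^{loc}$,
where $\cP_3^{loc}$ is given by \eqref{Ploc} and
\begin{equation}\label{Preg}
\cP_3^{reg}(z):=\varrho(a,b)+\sum_{n\in S^\bot}
\big(\omega_n(a)-\omega_n(a-b)\big)I_n(z)\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $q=G(a)$ and $p=T(a)\zeta$. Since $\cH^{nls}$ is a polynomial of degree four,
$$
\cH^{nls}(q+p)=\cH^{nls}(q)+d\cH^{nls}(q)[p]+\tfrac12d^2\cH^{nls}(q)[p,p]
+\cP_3^{loc}(z)\,.
$$
Let $H:=\cH^{nls}\circ G$. By the chain rule, $dH(a)=d\cH^{nls}(q)\,T(a)$ and
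$$
d^2\cH^{nls}(q)[p,p]=d^2H(a)[\zeta,\zeta]-dH(a)\big[\Gamma_a[\zeta,\zeta]\big]\,.
$$
By (B3), $H$ depends only on the actions, and $I_n(a+t\zeta)=t^2I_n(z)$ for
$n\in S^\bot$. Therefore $dH(a)=dH_S(a)\Pi_S$ and
$$
\tfrac12d^2H(a)[\zeta,\zeta]=\tfrac12d^2H_S(a)[b,b]
+\sum_{n\in S^\bot}\omega_n(a)I_n(z)\,.
$$
In particular, $d\cH^{nls}(q)[p]=dH_S(a)[b]$, and
$dH(a)[\Gamma_a[\zeta,\zeta]]=4\,dH_S(a)[b]$ by \eqref{short}. Altogether,
$$
\cH^{nls}(\Psi(z))=H_S(a)-dH_S(a)[b]+\tfrac12d^2H_S(a)[b,b]
+\sum_{n\in S^\bot}\omega_n(a)I_n(z)+\cP_3^{loc}(z)\,.
$$
Since $a-b=z_S$, this is the claim.
\end{proof}

Both parts of $\cP_3$ are functions of $a$ and $\zeta$, so one lemma covers them both.

\begin{lemma}\label{lemma gradient}
Let $\sigma\in\{0,1\}$, let $f:E\times h^\sigma_r\to\R$ be real analytic, and set
$\cP(z):=f(a,\zeta)$. Assume that, as functions of $z$, the gradient
$\nabla_af(a,\zeta)$ is $(\sigma,\sigma)$-tame and $\nabla_\zeta f(a,\zeta)$ is
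$(s,\sigma)$-tame with values in $h^s_r$ for every $s\ge\sigma$. Assume also that
$\cP(z)=O(\|z_\bot\|_\sigma^3)$ for small $\|z_\bot\|_\sigma$. Then $\cP$ is a
remainder of order three with low norm $\sigma$.
\end{lemma}

\begin{proof}
We have $da=\Pi_S+db$ and $d\zeta=\Pi_\bot+db$. Differentiating $b=Q(a,\zeta)$ and
transposing gives
$$
db^t=\big((d_aQ)^t+\Pi_\bot(d_\zeta Q)^t\big)(\Id-m^t)^{-1}\,,\qquad
(d_\zeta Q)^te=\tfrac12J\,\Gamma_a[Je,\zeta]\quad(e\in E)\,,
$$
where the second formula is Lemma \ref{lemma T}$(ii)$. The $\cL(E)$-valued maps
$d_aQ$ and $m$ are regular by (T1) and (T2), and so is $(\Id-m^t)^{-1}$, since
$\|m\|\le1/2$. Hence $db^t$ is $(s,0)$-tame with values in $\cL(E,h^s_r)$. By the
chain rule,
$$
\nabla\cP=\nabla_af+\Pi_\bot\nabla_\zeta f
+db^t\big[\nabla_af+\Pi_S\nabla_\zeta f\big]\,.
$$
The vector in square brackets is $(\sigma,\sigma)$-tame with values in $E$. So by
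(T2), $\nabla\cP$ is $(s,\sigma)$-tame with values in $h^s_r$, which gives
\eqref{rem k}. By the last assumption, $\nabla\cP$ and $d\nabla\cP$ vanish at $z_S$.
Thus
$$
d\nabla\cP(z)[\wh z]=\int_0^1d^2\nabla\cP(z_S+tz_\bot)[z_\bot,\wh z]\,dt\,,\qquad
\nabla\cP(z)=\int_0^1d\nabla\cP(z_S+tz_\bot)[z_\bot]\,dt\,.
$$
Inserting \eqref{rem k} with $k=2$ into the first integral gives the second estimate
of \eqref{rem 01}. Inserting that estimate into the second integral gives the first.
\end{proof}

\begin{proposition}\label{prop remainders}
$\cP_3^{reg}$ and $\cP_3^{loc}$ are remainders of order three with low norms $0$ and
$1$, respectively.
\end{proposition}

\begin{proof}
For $a,\beta\in E$, let $D(a,\beta)$ be the operator which multiplies $(x_n,y_n)$ by
$\omega_n(a)-\omega_n(a-\beta)$ for $n\in S^\bot$ and by $0$ for $n\in S$. The terms
$4\pi^2n^2$ cancel, so by (B6), $D:E\times E\to\cL(h^s_r)$ is real analytic for every
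$s\ge0$. Now $\cP_3^{reg}=f(a,\zeta)$ with
$$
f(a,\zeta):=\varrho(a,\zeta_S)+\tfrac12\big(D(a,\zeta_S)\zeta_\bot,\zeta_\bot\big)_r\,,
\qquad \zeta_S=b\,,\quad\zeta_\bot=z_\bot\,.
$$
By (T1) and (T2), $\nabla_af$ and $\Pi_S\nabla_\zeta f$ are regular with values in
$E$, and $\Pi_\bot\nabla_\zeta f=D(a,b)z_\bot$ is $(s,0)$-tame with values in $h^s_r$.
Since $D(a,0)=0$, Lemma \ref{lemma b}$(i)$ gives $\cP_3^{reg}=O(\|z_\bot\|_0^4)$. So
Lemma \ref{lemma gradient} applies with $\sigma=0$.

Next, $\cP_3^{loc}=f(a,\zeta)$, where now $f$ is the integral \eqref{Ploc} with
$q=G(a)$ and $p=T(a)\zeta$. It is a bounded polynomial in $\zeta\in h^1_r$, with terms
of degrees three and four whose coefficients are real analytic in $a$. Hence
$\nabla_af$ is $(1,1)$-tame, and $\cP_3^{loc}=O(\|z_\bot\|_1^3)$ for small
$\|z_\bot\|_1$. Moreover,
$$
\nabla_\zeta f=T(a)^t\big[\,2\bar q\,p^2+4q\,|p|^2+2|p|^2p\,\big]\,.
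$$
By Lemma \ref{lemma T}$(i)$, (T1), and (T2), the functions $q$, $p$ and their
conjugates are $(s,1)$-tame with values in $H^s_\C$ for every $s\ge1$. By (T3) and
(T2), so is $\nabla_\zeta f$. So Lemma \ref{lemma gradient} applies with $\sigma=1$.
\end{proof}

\subsection{Summary of the proof of Theorem \ref{thm main}}

Lemma \ref{lemma b} provides $\cV$, $\Psi$, and (C3). Item (C2) is Proposition
\ref{prop symplectic}, items (C1) and (C5) are Proposition \ref{prop C5}, and (C4)
follows from Propositions \ref{prop normal form} and \ref{prop remainders}.
\hfill$\square$

\section{Proof of Theorem \ref{thm obstruction}}\label{sec obstruction}

We test $\cP_3$ on a loop of Galilean boosts of a Dirichlet kernel. On average over
the loop, a map satisfying (C2) and (C5) cannot lower the kinetic energy by more than
a constant, while the quartic energy is large.

We view elements of $h^s_r$ as functions, as in Section \ref{sec setup}. Fix any
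$\e>0$ such that the closed $\e$-ball about $z^0$ in $h^0_r$ lies in $\cV$. Let $M$ be
a large integer and $N:=M^2$. Let $Z_N$ be the space of functions with Fourier support
in $[N,2N]$; for large $M$, its elements satisfy $\Pi_S\eta=0$. No constant below
depends on $M$.

\medskip\noindent
{\bf High frequency estimates:}
We claim that for $\eta,\wh\eta\in Z_N$ with $\|\eta\|_0\le\e$, and $z:=z^0+\eta$,
\begin{equation}\label{high}
\|dB(z)[\wh\eta]\|_2\lesssim N\|\wh\eta\|_0\,,\qquad
\|dB(z)[\wh\eta]\|_0\lesssim N^{-1}\|\wh\eta\|_0\,.
\end{equation}
The first estimate is \eqref{tame B} with $s=k=1$. It implies the second one for the
part of $dB(z)[\wh\eta]$ with frequencies outside $[-N,N]$. For the remaining part,
note that $dB(z)^t=J^{-1}\cA(z)J$ by (C2) and \eqref{transpose}. If $\wh w$ has
Fourier support in $[-N,N]$, then \eqref{tame A} with $s=1$, $k=0$ yields
$$
|(dB(z)[\wh\eta],\wh w)_r|\le N^{-2}\|\wh\eta\|_0\,\|\cA(z)[J\wh w]\|_2
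\lesssim N^{-1}\|\wh\eta\|_0\|\wh w\|_0\,.
$$
This proves \eqref{high}.

\medskip\noindent
{\bf The loop:}
Consider the $2\pi$-periodic curve in $Z_N$ given by
$$
\xi(t)(x):=\frac{\e}{\sqrt{2M}}\sum_{j=0}^{M-1}
e^{-\ii(N^2+2Nj)t}\,e^{2\pi\ii(N+j)x}\,.
$$
Then $\|\xi\|_0=\e$ and $\|\partial_t\xi\|_0\lesssim N^2$. The function $|\xi(t)|$ is
a translate of $|\xi(0)|$, and $(N+j)^2-(N^2+2Nj)=j^2\le N$. Hence
\begin{equation}\label{xi}
\|\xi(t)\|_{L^4}^4=\frac{\e^4}{4M^2}\cdot\frac{2M^3+M}{3}\ge\frac{\e^4M}{6}\,,\qquad
\|\partial_x^2\xi+4\pi^2\ii\,\partial_t\xi\|_0\lesssim N\,.
\end{equation}
Write $\Psi(z^0+\xi)=q+\xi+r$, where $q:=\Psi(z^0)$ is smooth by (C1) and
$r:=B(z^0+\xi)-B(z^0)$. From \eqref{high} and interpolation,
\begin{equation}\label{r}
\|r\|_0\lesssim N^{-1}\,,\qquad\|r\|_2\lesssim N\,,\qquad\|r\|_1\lesssim1\,,\qquad
\|\partial_tr\|_0\lesssim N\,.
\end{equation}
The loop $z^0+\xi$ bounds a disc in $\cV\cap h^0_r$. By (C2) and Stokes' theorem,
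$\int_0^{2\pi}\Lambda[w,\partial_tw]\,dt$ has the same value for $w=z^0+\xi$ and for
$w=q+\xi+r$. The constants $z^0$ and $q$ do not contribute. Integrating by parts and
using \eqref{r}, we get
$$
2\int_0^{2\pi}(\ii\,\partial_t\xi,r)_r\,dt=\int_0^{2\pi}\Lambda[r,\partial_tr]\,dt=O(1)\,.
$$
By \eqref{xi} and \eqref{r}, it follows that
$\int_0^{2\pi}(\partial_x^2\xi,r)_r\,dt=O(1)$. Also,
$(\partial_x^2\xi,q)_r=(\xi,\partial_x^2q)_r=O(1)$.

\medskip\noindent
{\bf Conclusion:}
Dropping the nonnegative term $\int_0^1|\partial_x(q+r)|^2dx$, we have
$$
\cH^{nls}(q+\xi+r)\ge\int_0^1|\partial_x\xi|^2dx-(\partial_x^2\xi,q+r)_r
+\|q+\xi+r\|_{L^4}^4\,,
$$
and $\|q+r\|_{L^4}\lesssim\|q+r\|_1\lesssim1$. By (B6), the first two terms on the
right hand side of \eqref{normal form}, evaluated at $z^0+\xi$, add up to
$\int_0^1|\partial_x\xi|^2dx+O(1)$. Averaging over $t$ and using \eqref{xi}, we obtain
\begin{equation}\label{blow up}
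\frac1{2\pi}\int_0^{2\pi}\cP_3(z^0+\xi(t))\,dt\ge\frac{\e^4M}{12}-O(1)
\longrightarrow\infty\qquad\text{as }M\to\infty\,.
\end{equation}
Since $\e$ may be taken arbitrarily small, this proves the first assertion. If the
gradient estimate of the theorem held for some $s\ge0$, then
$$
|\cP_3(z^0+\xi)-\cP_3(z^0)|\le N^{-s}\|\xi\|_0
\sup_{0\le\tau\le1}\|\nabla\cP_3(z^0+\tau\xi)\|_s
\lesssim N^{-s}\|\xi\|_s\|\xi\|_0^2\lesssim_s1\,,
$$
which contradicts \eqref{blow up}.\hfill$\square$

\end{document}
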